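\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ov}{\overline}
\newcommand{\nss}{\mathit{ss}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ig}{Ig}

\begin{document}

\title{A Short Proof of the Stable Reduction of $X_0(p^4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T.\ Tsushima determined the stable reduction of $X_0(p^4)$ for primes
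$p\geq 13$. We give a short proof of his theorem, which is the same for all
$p\geq5$ and all supersingular points. The $(p+1)$-th roots of unity put
Kronecker's equation in a normal form. One calculation then produces both the
curves $\alpha^p-\alpha=\beta^2$ and the Deligne--Lusztig curves
$\alpha^p-\alpha=\beta^{p+1}$. The rest of the model, including the widths of
its nodes, follows by counting.
\end{abstract}

\section{Introduction}

Let $p\geq5$ be a prime. A smooth projective curve of genus at least $2$ over
$\Cp$ has a unique stable model. Coleman's way of finding it is to cover the
curve by basic wide opens which overlap in annuli. Following \cite{T}, we call
such a covering \emph{stable}; see Remark \ref{minimal} on this word.

The stable model of $X_0(p^n)$ is due to Deligne--Rapoport \cite{DR} for $n=1$,
to Edixhoven \cite{E} for $n=2$, and to Coleman--McMurdy \cite{CM} for $n=3$.
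For $n=4$ it was conjectured by McMurdy \cite{Mc} and established by Tsushima,
for $p\geq13$ in \cite[Theorem 5.13]{T} and for $p=5,7$ in \cite{T2}. The proof
in \cite{T} computes each supersingular affinoid and parametrizes the connecting
annuli by successive changes of variables. Later Weinstein \cite{W} constructed
semistable models in every level, using perfectoid spaces, non-abelian
Lubin--Tate theory and the theory of types. From this Helminck \cite{H} deduced
the metric dual graph of $X_0(p^n)$ with its pendant trees removed. The recent
paper \cite{BCD} takes the full fiber in level $p^4$ from \cite{T}.

In this paper we reprove Tsushima's theorem (Theorem \ref{main}). The reduction
has the following shape. There are eight ordinary components: two lines
$\ov\bX_{4,0},\ov\bX_{0,4}$, four copies $\ov\bX{}^\pm_{3,1},\ov\bX{}^\pm_{1,3}$
of the Igusa curve $\Ig(p)$, and two copies $\ov\bX{}^\pm_{2,2}$ of $\Ig(p^2)$.
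For a supersingular elliptic curve $A/\ov{\mathbb F}_p$ put
\[
 i=i(A)=|\Aut(A)|/2,\qquad d=d(A)=(p+1)/i .
\]
Each $A$ contributes the smooth projective curves of Table 1. They meet as in
Figure 1, and each tail meets the rest of the fiber in one point.

\begin{center}
{\renewcommand\arraystretch{1.5}
\begin{tabular}{|c|c|c|}
\hline
components & curve & genus\\ \hline
$\ov\bY{}^A_{3,1},\ \ov\bY{}^A_{2,2},\ \ov\bY{}^A_{1,3}$
 & $\nu^d=\tau(\tau-1)^{p-1}$ & $d/2-1$\\ \hline
$\ov\bZ{}^A_{2,1},\ \ov\bZ{}^A_{1,2}$ & $\mathbb P^1$ & $0$\\ \hline
$2d$ tails on each of $\ov\bZ{}^A_{2,1},\ \ov\bZ{}^A_{1,2}$
 & $\alpha^p-\alpha=\beta^2$ & $(p-1)/2$\\ \hline
$d$ tails on $\ov\bY{}^A_{2,2}$
 & $\alpha^p-\alpha=\beta^{p+1}$ & $p(p-1)/2$\\ \hline
\end{tabular}}

\medskip
Table 1: The components over a supersingular point.
\end{center}
\[
\xymatrix@C=16pt@R=12pt{
 & \ov\bX{}^+_{3,1}\ar@{-}[d] & & \ov\bX{}^+_{2,2}\ar@{-}[d] & &
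   \ov\bX{}^+_{1,3}\ar@{-}[d] & \\
\ov\bX_{4,0}\ar@{-}[r] & \ov\bY{}^A_{3,1}\ar@{-}[r] &
 \ov\bZ{}^A_{2,1}\ar@{-}[r] & \ov\bY{}^A_{2,2}\ar@{-}[r] &
 \ov\bZ{}^A_{1,2}\ar@{-}[r] & \ov\bY{}^A_{1,3}\ar@{-}[r] & \ov\bX_{0,4}\\
 & \ov\bX{}^-_{3,1}\ar@{-}[u] & & \ov\bX{}^-_{2,2}\ar@{-}[u] & &
   \ov\bX{}^-_{1,3}\ar@{-}[u] &
}
\]
\begin{center}
Figure 1: The dual graph for one $A$, without the tails.\\
The eight outer vertices are shared by all $A$.
\end{center}

The proof has three steps.
\begin{enumerate}
\item We work on the Lubin--Tate disc instead of the $j$-line. There Kronecker's
equation has a dihedral symmetry of order $2(p+1)$, which gives it the form
$(s-t^p)(t-s^p)=\varpi\,\varepsilon(st)$. The unknown coefficients that have to
be followed through \cite[Section 4]{T} until they cancel do not occur, and
$j=0,1728$ need no separate treatment.
\item The affinoids $\bZ_{1,1}$ of level $p^3$ and $\bY_{2,2}$ of level $p^4$
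then arise in the same way from the curve $xy(x-y)^{m-2}=1$, with $m=2$ and
$m=p+1$. One calculation finds the tails $\alpha^p-\alpha=\beta^m$ in both.
\item The curves so found, together with the evident loops, use up the genus of
$X_0(p^4)$. The dual graph is then forced, because a tree with eight leaves and
three points of valence at least four has no other branch point. We never write
an equation for $\bZ_{2,1}$, $\bZ_{1,2}$, $\bY_{3,1}$, $\bY_{1,3}$ or a
connecting annulus.
\end{enumerate}

We quote the standard theory of formal groups and of analytic curves, Kronecker's
congruence, Coleman's description of the ordinary locus, and classical genus
formulas. These are stated in Section 2. We assume nothing about the stable
reduction of the supersingular locus in levels $p^2$, $p^3$ or $p^4$.

Several ideas are borrowed. The affinoids and the covering come from
\cite{CM,Mc,T}, and the description by chains of isogenies from \cite{T}. The
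local use of Kronecker's equation goes back to de Shalit \cite{dSh}; for
modular equations on the Lubin--Tate disc see also \cite{Z}. The variable $z$ in
Section 3 is that of \cite[Proposition 8.2]{CM} and \cite{T}, and the last
rescaling there is as in \cite{T}. Semistability is proved by comparing genera
in Imai--Tsushima \cite{IT}, and by comparing cohomology in \cite{W}. The
numerical identity in subsection 4.1 appears as a check in \cite{Mc} and
\cite[subsection 5.3]{T}. What we add is the use of the normal form, the uniform
calculation that it permits, and the valence count.

\begin{notation}
Let $\OO$ be the ring of integers of $\Cp$, $k$ its residue field,
$\Lambda=W(k)\subset\OO$, and $v$ the valuation with $v(p)=1$. We put
\[
 \ell=1/(p+1),\qquad\text{so that}\quad p\ell=1-\ell .
\]
Curves are regarded as Berkovich spaces over $\Cp$. The number of supersingular
$j$-invariants is $\nss$, and $W_A(p^n)\subset X_0(p^n)$ is the inverse image of
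the residue disc of $j(A)$. We view a cyclic $p^n$-isogeny as a chain of $n$
isogenies of degree $p$. The map $\pi_{a,b}:X_0(p^n)\to X_0(p^{n-a-b})$ forgets
the first $a$ and the last $b$ of them.
\end{notation}

\section{Preliminaries}

\subsection{Kronecker's equation}

Let $G_s$ be the formal group over $\mathbb Z_p[[s]]$ with logarithm
$\sum f_nX^{p^n}$, where $f_{-1}=0$, $f_0=1$ and
$pf_n=s^{p^{n-1}}f_{n-1}+f_{n-2}$. Over $\Lambda[[s]]$ it is the universal
deformation of its reduction $\ov G$, which has height $2$. The Frobenius
endomorphism $\Pi$ of $\ov G$ satisfies $\Pi^2=p$ \cite[\S\S12--13]{GH}. For
$\rho\in\mu_{p^2-1}$, the recursion gives
$f_n(\rho^{1-p}s)=\rho^{1-p^n}f_n(s)$. Hence $X\mapsto\rho X$ is an isomorphism
$G_s\to G_{\xi s}$, where $\xi=\rho^{1-p}\in\mu_{p+1}$.

The deformation space with $\Gamma_0(p)$-structure is the locus in
$\operatorname{Spf}\Lambda[[s,t]]$ where $\Pi$ lifts to an isogeny $G_s\to G_t$.
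It is regular and flat over $\Lambda$, and modulo $p$ it is defined by
$(s-t^p)(t-s^p)=0$. This is Kronecker's congruence
\cite[Theorem 5.1.1 and \S13.4]{KM}.

\begin{lemma}\label{normal}
This locus is defined by an equation
\begin{equation}\label{kron}
 (s-t^p)(t-s^p)=\varpi\,\varepsilon(st),
\end{equation}
where $\varpi\in p\Lambda^\times$ and $\varepsilon(T)\in1+T\Lambda[[T]]$.
\end{lemma}

\begin{proof}
The locus is stable under $(s,t)\mapsto(t,s)$, since the isogeny dual to $\Pi$ is
$\Pi$. It is stable under $(s,t)\mapsto(\xi s,\xi^{-1}t)$ for $\xi\in\mu_{p+1}$,
since $\Pi\rho=\rho^p\Pi$. These maps generate a group of order $2(p+1)$, whose
ring of invariants is $\Lambda[[P,Q]]$ with $P=st$ and $Q=s^{p+1}+t^{p+1}$.

By flatness and Nakayama's lemma, the ideal of the locus is generated by any of
its elements which reduces to $(s-t^p)(t-s^p)=P+P^p-Q$. Averaging gives an
invariant such element. By Weierstrass preparation in $Q$, this is a unit times
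$P+P^p-Q-p\,\varepsilon_0(P)$ with $\varepsilon_0\in\Lambda[[P]]$. Regularity
forces $\varepsilon_0(0)$ to be a unit. Take $\varpi=p\,\varepsilon_0(0)$.
\end{proof}

We fix a compatible system of rational powers of $\varpi$. Let $M_n$ be the
generic fiber over $\Cp$ of the deformation space with
$\Gamma_0(p^n)$-structure. A chain of lifts of $\Pi$ has cyclic kernel exactly
when no step is dual to the previous one. So $M_1$ is the curve \eqref{kron} in
the open unit bidisc, and
\[
 M_n=\{(s_0,\dots,s_n)\mid (s_{j-1},s_j)\in M_1,\ s_{j-1}\neq s_{j+1}\}.
\]
The maps $\pi_{a,b}$ between these spaces are finite \'etale. The group
$\mu_{p+1}$ acts by $s_j\mapsto\xi^{(-1)^j}s_j$.

For $A$ supersingular, $\Aut(A)$ is cyclic and its order $2i$ divides $p+1$. In
particular $d$ is even. By the Skolem--Noether theorem, and because $\Pi$
normalizes $\mu_{p^2-1}$, we can identify the formal group of $A$ with $\ov G$ in
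such a way that $\Aut(A)=\mu_{2i}$. The Serre--Tate theorem then gives
\[
 W_A(p^n)=M_n/\mu_i .
\]

\subsection{Canonical subgroups and subspaces of $X_0(p^n)$}

The series $s-t^p$ and $(t-s^p)/\varepsilon(st)$ are coordinates on the bidisc.
So $M_1$ is an annulus with parameter $s-t^p$, and $W_A(p)$ is an annulus with
parameter $(s-t^p)^i$. We define
\[
 q=v(s-t^p)=1-v(t-s^p)\in(0,1).
\]
This function extends continuously to $X_0(p)$. On the ordinary locus it is $0$
if the subgroup is canonical and $1$ otherwise. On $X_0(p^n)$ and on $M_n$ we
write $q_j$ for its value at the $j$-th step, and $q=(q_1,\dots,q_n)$. The next
lemma is a form of the theorem of Katz--Lubin \cite[Chapter 3]{Ka}.

\begin{lemma}\label{newton}
Fix $s$ and put $h=\min(v(s),p\ell)$. Of the $p+1$ points $(s,t)\in M_1$, one has
$q=h$ and the other $p$ have $q=1-h/p$. In particular $q<p\ell$ implies $q=v(s)$.
\end{lemma}

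\begin{proof}
Equation \eqref{kron} reads $t^{p+1}-f(st)+(s^{p+1}+\varpi)=0$, with
$f\in T\Lambda[[T]]$ and $f'(0)$ a unit. Consider its Newton polygon in $t$. If
$h=p\ell$, all roots have valuation $\ell$, so that $q=p\ell$. If $h<p\ell$, then
$p$ roots have valuation $h/p$, and for these $1-q=v(t)$. The last root has
larger valuation, and for it $q=v(s)$.
\end{proof}

The steps with $q<p\ell$ are the quotients by canonical subgroups. Apply the
lemma to the two distinct points $(s_j,s_{j-1})$ and $(s_j,s_{j+1})$. It shows
that $(q_j,q_{j+1})$ lies on one of the three segments
\[
 \mathrm I:\ (h/p,\,h),\qquad \mathrm{II}:\ (1-h,\,1-h/p),\qquad
 \mathrm{III}:\ (h/p,\,1-h/p)\qquad(0\leq h\leq p\ell).
\]
They meet at $(\ell,p\ell)$, and no two are parallel. Note that $q_{j+1}<p\ell$
forces type I, and $q_j>\ell$ forces type II. So the types I and III can only be
preceded by I, and the types II and III can only be followed by II.

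Let $n=4$. For $0\le a\le4$, let $e_a\in[0,1]^4$ consist of $a$ zeros followed by
ones. Put $c_0=e_0$, $c_4=e_4$ and
\[
 c_1=(\ell,\,p\ell,\,1-\tfrac{\ell}{p},\,1-\tfrac{\ell}{p^2}),\quad
 c_2=(\tfrac{\ell}{p},\,\ell,\,p\ell,\,1-\tfrac{\ell}{p}),\quad
 c_3=(\tfrac{\ell}{p^2},\,\tfrac{\ell}{p},\,\ell,\,p\ell).
\]
There are seven possible sequences of types. The sequence
$\mathrm I^a\,\mathrm{II}^{3-a}$ describes the segment $[c_a,c_{a+1}]$ for
$0\le a\le3$. The sequence $\mathrm I^{a-1}\,\mathrm{III}\,\mathrm{II}^{3-a}$
describes $[c_a,e_a]$ for $1\le a\le3$. These segments form a tree $\Theta$, and
we have a continuous map
\[
 q:X_0(p^4)\longrightarrow\Theta .
\]
For $a,b\geq1$ we define affinoids
\[
 \bY_{a,b}=\{q_{a+1}=p\ell\}\subset M_{a+b},\qquad
 \bZ_{a,b}=\{q_{a+1}=1/2\}\subset M_{a+b+1},
\]
and $\mathbf{SD}=\{q=1/2\}\subset M_1$. The quotients of the first two by $\mu_i$
are the affinoids $\bY^A_{a,b}$ and $\bZ^A_{a,b}$ of \cite{T}.

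\begin{lemma}\label{conn}
The space $M_4$, and hence $W_A(p^4)$, is connected.
\end{lemma}

\begin{proof}
Each connected component of $M_4$ maps onto $M_1$ under $\pi_{3,0}$. So it meets
the open set $\{q_4<p\ell\}$, on which all four steps are canonical. By Lemma
\ref{newton}, the open map $s_0$ takes this set bijectively onto the annulus
$0<v(s_0)<\ell/p^2$. Hence this set is connected, and so is $M_4$.
\end{proof}

\subsection{The ordinary locus}\label{ord}

The ordinary locus of $X_0(p^4)$ is the complement of the $W_A(p^4)$. By Coleman
\cite{C} (see also \cite[Proposition 3.6 and Corollary 3.7]{CM}), it is the
disjoint union of eight affinoids $\bX_{4,0}$, $\bX_{0,4}$ and
$\bX^\pm_{a,4-a}$ $(a=1,2,3)$, each with irreducible reduction. The reduction of
one with index $(a,b)$ is birational to $\Ig(p^{\min(a,b)})$, where
$\Ig(1)=\mathbb P^1$. On it exactly the first $a$ steps are canonical, that is,
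$q=e_a$. We call the Shilov points of these affinoids the \emph{ordinary
vertices}. They are the points over the Gauss point of the $j$-line.

Igusa's genus formula \cite{Ig} and the Eichler--Deuring mass formula are
\begin{equation}\label{igusa}
 2g(\Ig(p^n))-2=\frac{p-1}{24}\,(p^{2n-1}-12p^{n-1}+1)-\nss,
 \qquad \sum_A\frac1{i(A)}=\frac{p-1}{12}.
\end{equation}
The curve $X_0(p)$ has genus $\nss-1$, degree $p+1$ over the $j$-line and two
cusps. The curve $X_0(p^4)$ has degree $p^3(p+1)$, has $p^2+p$ cusps, and has the
same numbers of elliptic points as $X_0(p)$. So
\cite[Propositions 1.40 and 1.43]{Sh} give
\begin{equation}\label{genus}
 g(X_0(p^4))=\nss-1+\frac{p-1}{12}\,(p^3+2p^2-4p-11).
\end{equation}

\subsection{Analytic curves}

Let $X$ be a smooth projective connected curve over $\Cp$. A point $\bx$ of type
$2$ has a smooth projective residue curve over $k$, of genus $g(\bx)$. The closed
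points of this curve are the directions at $\bx$. We use the following standard
facts; see \cite[\S2]{BL}, \cite[\S\S2--5]{BPR} and \cite[\S4]{ABBR}.

\begin{enumerate}
\item[(F1)] We have $g(X)=b_1(X)+\sum_\bx g(\bx)$. Suppose $g(X)\geq2$. Let
$\Gamma\subset X$ be a finite connected graph with vertices of type $2$, which
contains every loop of $X$ and has every point of positive genus as a vertex.
Then $\Gamma$ is a skeleton: the complement of its vertices consists of open
discs and of one open annulus for each edge, whose width is the length of the
edge. It is the dual graph of a semistable model, and the normalized components
of the special fiber are the residue curves of the vertices.

\item[(F2)] If $f$ is an invertible function on an open set, then $v(f)$ is
harmonic there. That is, it is piecewise affine and its outgoing slopes at each
point add up to zero. It obeys the maximum principle. If $v(f)=0$ at a point of
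type $2$, its slope in a direction $P$ is $\operatorname{ord}_P\bar f$.

\item[(F3)] A finite map of curves is open, and the inverse image of the Shilov
boundary of an affinoid is the Shilov boundary of the inverse image. The map
induces finite maps of residue curves. Their degrees over a given point add up to
the degree of the map, and their ramification indices are the factors by which
lengths are multiplied. A finite map of annuli multiplies the width by its
degree.

\item[(F4)] Suppose that an affinoid curve is given by equations over $\OO$ whose
reductions define an integral curve as a complete intersection. Then this curve
is its canonical reduction. If the canonical reduction is irreducible, there is
one Shilov point, and it is the boundary of the affinoid in $X$. Its residue
curve is birational to the reduction, and the residue classes are the connected
components of its complement in the affinoid. A residue class is a disc if and
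only if it lies over a smooth point. The other classes are called
\emph{singular}.
\end{enumerate}

\begin{lemma}\label{insep}
Let $C'\to C$ be a finite map of smooth projective connected curves over $k$ of
the same genus $g$. Suppose that $r$ points of $C$ have only one preimage each,
and that $2g-2+r>0$. Then the map is purely inseparable. In particular
$C'\simeq C$ if $C$ is defined over $\mathbb F_p$.
\end{lemma}

\begin{proof}
If the separable degree is $e$, the Hurwitz formula gives
$2g-2\geq e(2g-2)+r(e-1)$. Hence $e=1$.
\end{proof}

\section{Irreducible components in the supersingular locus}

\subsection{Edixhoven's horizontal component}

The normal form is used through the following congruence.

\begin{lemma}\label{frob}
Let $0<r\leq\ell$ be rational and put $\lambda=\varpi^{1-(p+1)r}$. The circle
$\{q=r\}\subset M_1$ is parametrized by
$(s,t)=(\varpi^rx,\ \varpi^{pr}\phi_r(x))$ with $|x|=1$, where
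$\phi_r\in\OO\langle x^{\pm1}\rangle$ and
\[
 \phi_r(x)\equiv x^p+\lambda/x\pmod p .
\]
\end{lemma}

\begin{proof}
The circle is the part of $M_1$ where $v(s)=r$ and $v(t)\geq pr$. With
$s=\varpi^rx$ and $t=\varpi^{pr}u$, equation \eqref{kron} becomes
\[
 u=x^p+\lambda\,\frac{\varepsilon(\varpi^{(p+1)r}xu)}{x-\varpi^{(p^2-1)r}u^p}.
\]
The fraction is congruent to $1/x$ modulo $\varpi^{(p+1)r}=\varpi/\lambda$. Now
solve for $u$ by Weierstrass preparation.
\end{proof}

For $m\in\{2,p+1\}$ we put
\[
 N(x,y)=xy(x-y)^{m-2}.
\]

\begin{lemma}\label{core}
Consider $\mathbf{SD}$ if $m=2$ and $\bY_{1,1}$ if $m=p+1$. Write the first and
last members of the chain as $\varpi^{1/m}u$ and $\varpi^{1/m}w$. Then the
affinoid is defined in $\{|u|=|w|=1\}$ by one equation $F(u,w)=0$, where
$F\in\OO\langle u^{\pm1},w^{\pm1}\rangle$ and $F\equiv N-1\pmod p$.
\end{lemma}

\begin{proof}
The circle $\mathbf{SD}$ is given by $v(s)=v(t)=1/2$, and we divide \eqref{kron}
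by $\varpi$. A point of $\bY_{1,1}$ is a pair of distinct points $(s_0,s_1)$ and
$(s_2,s_1)$ of the circle $\{q=\ell\}$. So the conditions are
$\phi_\ell(u)=\phi_\ell(w)$ and $u\neq w$. Take
\[
 F=uw\,\frac{\phi_\ell(u)-\phi_\ell(w)}{u-w}\equiv uw(u-w)^{p-1}-1\pmod p ,
\]
and note that $F$ has no zero with $u=w$.
\end{proof}

\begin{proposition}[cf.\ \cite{E}, {\cite[Section 5]{CM}}]\label{edix}
The affinoid $\bY^A_{1,1}$ has one Shilov point $\by$. Its residue curve is
$\nu^d=\tau(\tau-1)^{p-1}$, of genus $d/2-1$. There are four directions at $\by$
in which $(q_1,q_2)$ is not constant. In these it moves along the segments
$\mathrm I,\mathrm{II},\mathrm{III},\mathrm{III}$, and the slopes of $q_1$ are
\[
 -\frac1i,\qquad \frac pi,\qquad -\frac{p-1}{2i},\qquad -\frac{p-1}{2i}.
\]
\end{proposition}

\begin{proof}
With $\tau=u/w$, the reduction of $\bY_{1,1}$ is the smooth irreducible curve
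$w^{-(p+1)}=\tau(\tau-1)^{p-1}$, $\tau\neq0,1$. The group $\mu_i$ fixes $\tau$ and
scales $w$. So the quotient has the stated equation, with $\nu=w^{-i}$. Its
completion has one point over each of $\tau=\infty$ and $\tau=0$, and
$\gcd(d,p-1)=2$ points over $\tau=1$. The Hurwitz formula gives the genus.

Near $\by$ we have $q_1=v(s_0)$ and $1-q_2=v(s_2)$. Thus
$q_1=\ell+v(\tau^i/\nu)/i$ and $q_2=p\ell+v(\nu)/i$. The orders of
$(\tau^i/\nu,\ \nu)$ are $(-1,-p)$ over $\infty$, $(p,1)$ over $0$, and
$(-\frac{p-1}2,\frac{p-1}2)$ at both points over $1$. Apply (F2).
\end{proof}

\subsection{The bridging components and their tails}

We treat $\bZ_{1,1}$ and $\bY_{2,2}$ together, with the following data.
\begin{center}
{\renewcommand\arraystretch{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
affinoid & $m$ & $\kappa$ & $\delta$ & $R(\tau)$\\ \hline
$\bZ_{1,1}$ & $2$ & $(p-1)/2$ & $\varpi^{1/(2p)}$
 & $\tau^{(p+1)/2}+\tau^{-(p+1)/2}$\\ \hline
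$\bY_{2,2}$ & $p+1$ & $p-1$ & $\varpi^{1/p}$
 & $(\tau^{p+1}-\tau^{-p})/(\tau-1)$\\ \hline
\end{tabular}}
\end{center}
In both cases $R$ is a Laurent polynomial over $\mathbb Z$. We now put
$\tau=x/y$. Over $k$, the curve $N=1$ is $y^{-m}=N(\tau,1)$. It is irreducible,
and \'etale of degree $m$ over the open set $N(\tau,1)\neq0$ of the $\tau$-line.

\begin{lemma}\label{crit}
The following hold over $k$.
\begin{enumerate}
\item $(\partial_xN)^p/x+(\partial_yN)^p/y=N^\kappa R(\tau)$.
\item On the curve $N=1$, the form $dR$ vanishes at exactly $2(p+1)$ points if
$m=2$, and at exactly $p+1$ points if $m=p+1$. If $\tau_0$ is the value of $\tau$
at such a point, then $R(\tau_0)\neq0$, and $R-R(\tau_0)$ vanishes to order
exactly $m$ at $\tau_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=2$. Both sides of 1 equal $(x^{p+1}+y^{p+1})/(xy)$. The zeros of $R'$ are
given by $\tau^{p+1}=1$, and $R^2-4=(\tau^{p+1}-1)^2/\tau^{p+1}$. This proves 2.

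Let $m=p+1$. Then $\partial_xN=-y^2(x-y)^{p-2}$ and $\partial_yN=x^2(x-y)^{p-2}$.
So both sides of 1 equal $(x-y)^{p(p-2)}(x^{2p+1}-y^{2p+1})/(xy)$. Further,
\[
 R'=\frac{(\tau^{-1}-\tau)^p}{(\tau-1)^2},\qquad
 R+1=\frac{(\tau+1)^p(\tau^{p+1}-1)}{\tau^p(\tau-1)}.
\]
Since $\tau\neq0,1$ on the curve, we get $\tau_0=-1$, and 2 follows.
\end{proof}

\begin{proposition}\label{tails}
Each of $\bZ_{1,1}$ and $\bY_{2,2}$ reduces to the integral curve
\begin{equation}\label{red}
 N(x,y)=1,\qquad z^p+R(\tau)=0 .
\end{equation}
The quotient $\bZ^A_{1,1}$ has $2d$ singular residue classes, and $\bY^A_{2,2}$
has $d$. Each such class $S$ has a finite map $\sigma$ of degree $p$ to the open
unit disc, for which the affinoid
\[
 \bX_S=\{|\sigma|\leq|\delta|^{1/m}\}
\]
reduces to the curve $\alpha^p-\alpha=\beta^m$, of genus $(p-1)(m-1)/2$.
\end{proposition}

\begin{proof}
A point of the affinoid is a chain as in Lemma \ref{core}, extended by one step
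at each end. Read from the outside inwards, both new steps lie on the circle
$\{q=r\}$ with $r=1/(mp)$. The new conditions $s_{j-1}\neq s_{j+1}$ hold
automatically, because the valuations differ. By Lemma \ref{frob} the affinoid is
therefore
\[
 F(\phi_r(x),\phi_r(y))=0,\qquad |x|=|y|=1,
\]
and here $\lambda=\delta^{p-1}$. Both $p$ and $\lambda^2$ are divisible by
$\lambda\delta$. So Taylor's formula at $(x^p,y^p)$ and Lemma \ref{crit}.1 turn
the equation into
\[
 (N-1)^p+\lambda\bigl(N^\kappa R(\tau)+\delta H\bigr)=0,\qquad
 H\in\OO\langle x^{\pm1},y^{\pm1}\rangle .
\]
Put $\gamma=\lambda^{1/p}$ and $z=(N-1)/\gamma$. Then $|z|\leq1$, and the
affinoid is given by
\begin{equation}\label{lift}
 N=1+\gamma z,\qquad z^p+(1+\gamma z)^\kappa R(\tau)+\delta H=0 .
\end{equation}
These equations reduce to \eqref{red}. That curve is integral because $dR\neq0$,
and its singular points correspond to the zeros of $dR$. The group $\mu_i$ scales
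$x$, so it permutes the residue classes freely. Thus each class maps
isomorphically to a class of the quotient, and Lemma \ref{crit}.2 gives the
numbers $2d$ and $d$.

Fix a singular class $S$. Lift $\tau_0$ to $\Lambda$ and put $\sigma=\tau-\tau_0$.
Since $N=y^mN(\tau,1)$ and $p\nmid m$, the functions $N-1$ and $\sigma$ are
coordinates on the corresponding residue bidisc of $\{|x|=|y|=1\}$. By
\eqref{lift} and Lemma \ref{crit}.2, the class $S$ is the locus in
$\{|z|\leq1,\ |\sigma|<1\}$ where
\begin{equation}\label{local}
 z^p+(1+\gamma z)^\kappa\bigl(R_0+\sigma^mR_1(\sigma)\bigr)
 +\delta H_1(\gamma z,\sigma)=0 .
\end{equation}
Here $R_0\in\Lambda^\times$, $R_1\in\Lambda[[\sigma]]^\times$, and $H_1$ is a
power series over $\OO$, into which we have absorbed a multiple of $p$. By
Weierstrass preparation in $z$, the map $\sigma$ is finite of degree $p$.

Choose a solution $(z_0,0)$ of \eqref{local} and substitute
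\[
 z=z_0+\delta^{1/p}\alpha,\qquad \sigma=\delta^{1/m}\beta,
 \qquad\text{so that}\quad \gamma z=\gamma z_0+\delta\alpha .
\]
The constant term vanishes. The nonconstant terms of $\delta H_1$, and the mixed
terms of $z^p$, have valuation greater than $v(\delta)$. So \eqref{local} becomes
divisible by $\delta$, and the quotient reduces to
\[
 \alpha^p+\kappa\,\ov{R_0}\,\alpha+\ov{R_1(0)}\,\beta^m=0 .
\]
The coefficients are nonzero, so after scaling this is the smooth curve
$\alpha^p-\alpha=\beta^m$. The affinoid $\{|\alpha|,|\beta|\leq1\}$ of $S$ already
has degree $p$ over the disc $|\beta|\leq1$. Hence it is all of $\bX_S$.
\end{proof}

\section{Stable reduction of $X_0(p^4)$}

In this section $X=X_0(p^4)$. Let $\mathcal T(A)$ be the set of singular residue
classes of $\bY^A_{2,2}$. For $a=1,2$, the affinoid $\bZ^A_{a,3-a}$ is the inverse
image of $\bZ^A_{1,1}$ under the map $\pi_{a-1,2-a}$, of degree $p$. Let
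$\mathcal S_a(A)$ consist of the inverse images of the $2d$ singular residue
classes of $\bZ^A_{1,1}$. For $S\in\mathcal S_a(A)$ we define $\sigma$ and $\bX_S$
by pulling back.

\subsection{Genus calculation}

The residue curve of an ordinary vertex maps onto the $j$-line. So at each
ordinary vertex there is a direction leading into any given $W_A(p^4)$. By Lemma
\ref{conn} we can choose a finite tree $\Sigma_A\subset X$ whose leaves are the
eight ordinary vertices and whose other points lie in $W_A(p^4)$. The connected
graph $\Sigma=\bigcup_A\Sigma_A$ has first Betti number $7(\nss-1)$.

For each $A$ we also choose the following points.
\begin{itemize}
\item For $a=1,2,3$, a point $\by_a$ over $\by$ under $\pi_{a-1,3-a}$. It is a
Shilov point of $\bY^A_{a,4-a}$, and $q(\by_a)=c_a$. Its genus is at least
$d/2-1$.
\item For $S\in\mathcal S_1(A)\cup\mathcal S_2(A)$, a Shilov point $\bx_S$ of
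$\bX_S$. Its genus is at least $(p-1)/2$.
\item For $S\in\mathcal T(A)$, the Shilov point $\bx_S$ of $\bX_S$. Its genus is
$p(p-1)/2$.
\end{itemize}
The bounds follow from (F3) and Propositions \ref{edix} and \ref{tails}. The
points are distinct, because the sets $S$ are disjoint and contain no $\by_a$.

\begin{proposition}\label{count}
These bounds are equalities. Apart from the chosen points and the ordinary
vertices, every point of $X$ has genus $0$. Every loop of $X$ lies in $\Sigma$.
\end{proposition}

\begin{proof}
The bounds for one $A$ add up to $d\,(p^2+3p-1)/2-3$. By \eqref{igusa}, the
contributions to $b_1(X)+\sum g(\bx)$ that we have found are
\begin{align*}
 \text{loops of $\Sigma$:}\quad & 7\,\nss-7,\\
 \text{ordinary vertices:}\quad & \tfrac{p-1}{24}\,(p^3-10p-21)-3\,\nss+6,\\
 \text{chosen points:}\quad & \tfrac{p-1}{24}\,(p^3+4p^2+2p-1)-3\,\nss .
\end{align*}
Their sum is the genus \eqref{genus}. By (F1) there is no further contribution.
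\end{proof}

In particular $\bx_S$ is the only Shilov point of $\bX_S$, since a second one
would also have positive genus.

\begin{proposition}\label{tree}
The map $q$ is constant on each connected component of $X\setminus\Sigma$. The
branch points of $\Sigma_A$ are $\by_1,\by_2,\by_3$, each of valence $4$, and
$\by_a$ is the only point over $\by$ under $\pi_{a-1,3-a}$. The map $q$ is affine
on the edges of $\Sigma_A$, and identifies $\Sigma_A$ with the tree obtained from
$\Theta$ by taking two copies of each branch $(c_a,e_a]$, $a=1,2,3$.
\end{proposition}

\begin{proof}
Since $\Sigma$ is connected and contains every loop, each component of
$X\setminus\Sigma$ has a single boundary point. The functions $q_j$ are
continuous, and by (F2) they are harmonic away from the ordinary vertices. By the
maximum principle they are constant on each such component. By harmonicity they
are then affine on each segment of $\Sigma_A$ without branch points.

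By Proposition \ref{edix} and (F3), the map $q$ is nonconstant in at least four
directions at $\by_a$. So $\by_a$ lies on $\Sigma_A$ and has valence at least $4$.
In a tree with eight leaves,
\[
 \sum_{\text{branch points}}(\text{valence}-2)=6 .
\]
Hence the three points $\by_a$ have valence $4$ and there is no other branch
point. A second point over $\by$ would be such a branch point.

An edge leaving $\by_a$ is mapped affinely and injectively into $\Theta$, and its
other end goes to a vertex of $\Theta$. Adjacent edges of $\Theta$ are not
parallel, so the image is a single edge. By Proposition \ref{edix}, the four
images are $[c_a,c_{a+1}]$, $[c_a,c_{a-1}]$ and twice $[c_a,e_a]$.
\end{proof}

\subsection{The stable covering of $X_0(p^4)$}

For $a=1,2$ we add to the vertices of $\Theta$ the midpoint $c'_a$ of
$[c_a,c_{a+1}]$. It is the only point of $\Theta$ with $q_{a+1}=1/2$. For a vertex
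$c$, let $\operatorname{st}(c)$ be the union of $c$ and the open edges at $c$. Put
\begin{gather*}
 V_a(A)=W_A(p^4)\cap q^{-1}\operatorname{st}(c_a)\quad(a=1,2,3),\\
 U_a(A)=W_A(p^4)\cap q^{-1}\operatorname{st}(c'_a)\quad(a=1,2),\qquad
 W_{a,4-a}=q^{-1}\operatorname{st}(e_a)\quad(0\le a\le4).
\end{gather*}
Let $W^\pm_{a,b}$ be the connected component of $W_{a,b}$ containing
$\bX^\pm_{a,b}$; for $ab=0$ there is no sign. Finally put
\[
 \hat U_a(A)=U_a(A)\setminus\bigcup_{S\in\mathcal S_a(A)}\bX_S,\qquad
 \hat V_2(A)=V_2(A)\setminus\bigcup_{S\in\mathcal T(A)}\bX_S .
\]

These are the spaces of \cite[subsection 5.2]{T}. Indeed, in $W_A(p^4)$ we have
\[
 V_3=\{q_3<\tfrac12\},\quad V_2=\{q_2<\tfrac12<q_3\},\quad
 V_1=\{q_2>\tfrac12\},\quad U_a=\{\ell<q_{a+1}<p\ell\}.
\]
For $a=4,3,2$, the space $W_{a,4-a}$ is the locus where exactly the first $a$
steps are canonical and the valuation $q_1$ of the Hasse invariant is less than
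$\ell/p^2$, $\ell/p^2$, $\ell/p$ respectively. The cases $a=0,1$ are obtained by
the Atkin--Lehner involution. In \cite{T} the signs are given by a locally
constant invariant of the Weil pairing, which separates $\bX^+_{a,b}$ from
$\bX^-_{a,b}$.

\begin{theorem}[Tsushima]\label{main}
Let $p\geq5$. The spaces $W^\pm_{a,b}$ with $a+b=4$, together with
\[
 \{V_1(A),\hat V_2(A),V_3(A),\hat U_1(A),\hat U_2(A)\}
 \cup\mathcal S_1(A)\cup\mathcal S_2(A)\cup\mathcal T(A)
\]
for all supersingular $A$, form a stable covering of $X_0(p^4)$. Precisely, each
member is a basic wide open whose underlying affinoid has good reduction, two
members are disjoint or meet in an open annulus, and no three meet. The reduction
of the associated model is the curve described in Section $1$. The members of
$\mathcal S_a(A)$ are exactly the singular residue classes of $\bZ^A_{a,3-a}$, and
each $S$ in $\mathcal S_a(A)$ or $\mathcal T(A)$ has underlying affinoid $\bX_S$.
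\end{theorem}

\begin{proof}
\emph{The skeleton.} Let $a\in\{1,2\}$, and let $\bz$ be the Shilov point of
$\bZ^A_{1,1}$. The map $q$ is not constant near $\bz$. Hence it is not constant
near any point over $\bz$ under $\pi_{a-1,2-a}$. By Proposition \ref{tree} such a
point lies on $\Sigma_A$, so it is the unique point $\bz_a\in\Sigma_A$ with
$q=c'_a$. Thus $\bz_a$ is the only Shilov point of $\bZ^A_{a,3-a}$.

Let $S\in\mathcal S_a(A)$. Each connected component of $S$ maps onto the residue
class below it, and so contains a Shilov point of $\bX_S$. There is only one such
point. Hence $S$ is a single residue class.

So every $S$ in $\mathcal S_a(A)$ or $\mathcal T(A)$ is a component of
$X\setminus\Sigma$, with boundary point $\bz_a$ or $\by_2$ respectively. Add to
$\Sigma$ the arc from $\bx_S$ to this boundary point, for every $S$. We obtain a
graph $\Gamma$, whose vertices we take to be the ordinary vertices and the points
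$\by_a,\bz_a,\bx_S$. It is a skeleton, by Proposition \ref{count} and (F1). By
Proposition \ref{tree} it is the graph of Figure 1, with the tails attached as in
Table 1. The residue classes of $\bZ^A_{a,3-a}$ outside $\mathcal S_a(A)$ do not
meet $\Gamma$, so they are discs. Those in $\mathcal S_a(A)$ contain a point of
positive genus, so they are singular.

\emph{The covering.} A vertex of $\Gamma$, together with the open discs attached
to it, is an affinoid with good reduction. Adding the annuli of the adjacent edges
gives a basic wide open. These wide opens cover $X$, and their overlaps are the
annuli of the edges. It remains to recognize them.

The wide open of $\bx_S$ is $S$. The affinoid $\bX_S\subset S$ has boundary
$\{\bx_S\}$, and it contains the discs attached to $\bx_S$, by the maximum
principle for $\sigma$. So it is the underlying affinoid. Next, $q$ factors
through the retraction of $X$ onto $\Sigma$, and Proposition \ref{tree} describes
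it on $\Sigma$. Therefore the wide opens of $\by_1,\by_2,\by_3,\bz_1,\bz_2$ are
$V_1(A),\hat V_2(A),V_3(A),\hat U_1(A),\hat U_2(A)$. For the same reason,
$W_{a,b}$ is the disjoint union of the wide opens of the one or two ordinary
vertices which it contains.

\emph{The components.} The residue curves at the ordinary vertices, and at $\bx_S$
for $S\in\mathcal T(A)$, are given by subsection \ref{ord} and Proposition
\ref{tails}. The curve at $\bz_a$ has genus $0$ by Proposition \ref{count}. For
$S\in\mathcal S_a(A)$, the curve at $\bx_S$ covers $\alpha^p-\alpha=\beta^2$ and
has the same genus $(p-1)/2\geq2$. The curve at $\by_a$ covers
$\nu^d=\tau(\tau-1)^{p-1}$ and has the same genus. Moreover each of the four
directions of Proposition \ref{edix} has only one preimage, since $\by_a$ has
valence $4$ in $\Sigma_A$. In both cases Lemma \ref{insep} shows that the curve is
isomorphic to the one which it covers.
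\end{proof}

\begin{remark}\label{minimal}
The word ``stable'' for a covering is used as in \cite[Section 5]{T}, and does not
assert minimality. For $p\geq23$ we have $\nss\geq3$, so every rational component
has at least three nodes and the model is stable in the sense of
Deligne--Mumford. For $p=13,17,19$ the two lines $\ov\bX_{4,0}$ and $\ov\bX_{0,4}$
have fewer than three nodes, and contracting them gives the stable model. For
$p\leq11$ further rational components have to be contracted.
\end{remark}

\subsection{Intersection data}

The widths of the nodes can be read off from the proof. The map $\pi_{a-1,3-a}$
has degree $p^2$. The point $\by$ and its four directions have one preimage each.
By (F3), the slopes of $q_a$ on the four edges of $\Sigma_A$ at $\by_a$ are
$p^2$ times those of Proposition \ref{edix}. Now $q_a$ changes by $\ell$ along
$[c_3,e_4]$ (for $a=3$) and along $[c_a,e_a]$, and by $(p-1)\ell$ along
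$[c_a,c_{a-1}]$ for $a=2,3$. The last edge is bisected by $\bz_{a-1}$. Together
with the Atkin--Lehner symmetry, this gives the first three entries of Table 2.

For the tails, $\sigma$ maps the annulus $S\setminus\bX_S$ onto an annulus of
width $v(\delta)/m$. Its degree is $p^2$ for $S\in\mathcal S_a(A)$ and $p$ for
$S\in\mathcal T(A)$. This gives the last two entries.

\begin{center}
{\renewcommand\arraystretch{2.1}
\begin{tabular}{|c|c|}
\hline
node & width\\ \hline
$(\bX_{4,0},\bY^A_{3,1})$, $(\bX_{0,4},\bY^A_{1,3})$
 & $\dfrac{i(A)}{p^2(p+1)}$\\ \hline
$(\bX^\pm_{a,b},\bY^A_{a,b})$ & $\dfrac{2\,i(A)}{p^2(p^2-1)}$\\ \hline
the four nodes $(\bY^A,\bZ^A)$ & $\dfrac{(p-1)\,i(A)}{2p^3(p+1)}$\\ \hline
$(\bZ^A_{a,3-a},\bX_S)$, $S\in\mathcal S_a(A)$ & $\dfrac1{4p^3}$\\ \hline
$(\bY^A_{2,2},\bX_S)$, $S\in\mathcal T(A)$ & $\dfrac1{p^2(p+1)}$\\ \hline
\end{tabular}}

\medskip
Table 2: Widths of the nodes of $X_0(p^4)$.
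\end{center}

These values agree with Table 5 in the arXiv version of \cite{T}, except that the
last two are printed there with a factor $i(A)$. That factor should be absent,
because $\mu_i$ permutes the singular residue classes freely.

\begin{thebibliography}{ABBR}

\bibitem[ABBR]{ABBR} O.\ Amini, M.\ Baker, E.\ Brugall\'e and J.\ Rabinoff,
Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta,
Res.\ Math.\ Sci.\ 2 (2015); arXiv:1303.4812.

\bibitem[BPR]{BPR} M.\ Baker, S.\ Payne and J.\ Rabinoff,
On the structure of nonarchimedean analytic curves,
Contemp.\ Math.\ 605 (2013); arXiv:1404.0279.

\bibitem[BCD]{BCD} D.\ Banerjee, C.\ Chaudhuri and D.\ Das,
Semistable models of $X_0(p^r)$ over number fields, arXiv:2612.40692.

\bibitem[BL]{BL} S.\ Bosch and W.\ L\"utkebohmert,
Stable reduction and uniformization of abelian varieties I,
Math.\ Ann.\ 270 (1985).

\bibitem[C]{C} R.\ Coleman, On the components of $X_0(p^n)$,
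J.\ Number Theory 110 (2005).

\bibitem[CM]{CM} R.\ Coleman and K.\ McMurdy, Stable reduction of $X_0(p^3)$,
with an appendix by E.\ W.\ Howe, Algebra Number Theory 4 (2010), 357--431.

\bibitem[DR]{DR} P.\ Deligne and M.\ Rapoport,
Les sch\'emas de modules de courbes elliptiques,
Lecture Notes in Math.\ 349, Springer, 1973.

\bibitem[dSh]{dSh} E.\ de Shalit,
Kronecker's polynomial, supersingular elliptic curves, and $p$-adic periods of
modular curves, Contemp.\ Math.\ 165 (1994).

\bibitem[E]{E} B.\ Edixhoven, Minimal resolution and stable reduction of $X_0(N)$,
Ann.\ Inst.\ Fourier 40 (1990), 31--67.

\bibitem[GH]{GH} B.\ Gross and M.\ Hopkins,
Equivariant vector bundles on the Lubin--Tate moduli space,
Contemp.\ Math.\ 158 (1994).

\bibitem[H]{H} P.\ A.\ Helminck,
Toric ranks and component groups of modular curves, arXiv:2403.09995.

\bibitem[Ig]{Ig} J.\ Igusa, On the algebraic theory of elliptic modular functions,
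J.\ Math.\ Soc.\ Japan 20 (1968).

\bibitem[IT]{IT} N.\ Imai and T.\ Tsushima,
Stable models of Lubin--Tate curves with level three, arXiv:1111.1893.

\bibitem[Ka]{Ka} N.\ Katz,
$p$-adic properties of modular schemes and modular forms,
Lecture Notes in Math.\ 350, Springer, 1973.

\bibitem[KM]{KM} N.\ Katz and B.\ Mazur, Arithmetic moduli of elliptic curves,
Ann.\ of Math.\ Studies 108, Princeton, 1985.

\bibitem[Mc]{Mc} K.\ McMurdy, Stable reduction of $X_0(625)$, with implications,
preprint (quoted after \cite{T}).

\bibitem[Sh]{Sh} G.\ Shimura,
Introduction to the arithmetic theory of automorphic functions, Princeton, 1971.

\bibitem[T]{T} T.\ Tsushima, Stable reduction of $X_0(p^4)$, arXiv:1109.4378.

\bibitem[T2]{T2} T.\ Tsushima,
On the stable reduction of $X_0(5^4)$ and $X_0(7^4)$,
RIMS K\^oky\^uroku Bessatsu B32 (2012), 205--228.

\bibitem[W]{W} J.\ Weinstein,
Semistable models for modular curves of arbitrary level,
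Invent.\ Math.\ 205 (2016); arXiv:1010.4241.

\bibitem[Z]{Z} Y.\ Zhu,
Semistable models for modular curves and power operations for Morava E-theories
of height 2, arXiv:1508.03358.

\end{thebibliography}

\end{document}
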